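# A short construction of the field-of-norms functor for higher dimensional local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abrashkin's field-of-norms theorem for towers of $N$-dimensional local fields, including the compatibility with ramification filtrations. Over an algebraically closed field of constants, a single comparison between the roots of two polynomials identifies both the Galois groups and their ramification subgroups.

## 0. Introduction

The functor of Fontaine and Wintenberger [FW], [Wi] attaches to a sufficiently ramified infinite extension of a local field a local field of characteristic $p$ with the same absolute Galois group. It also keeps track of the ramification subgroups. Abrashkin [Ab1] extended it to towers of $N$-dimensional local fields with the ramification theory of [Ab2], and applied it to the local Grothendieck Conjecture. We reprove his principal result, Theorem 2 in the arXiv version of [Ab1], for all $p$, all $N$ and all towers considered there. The applications in Sections 8 and 9 of [Ab1] take this theorem as input and are not revisited.

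Other approaches give parts of the statement. Scholl [Sc] constructs fields of norms for strictly deeply ramified towers, and Hattori [Ha] compares them with the Abbes–Saito filtration, which is not the filtration used here. The tilting equivalence [KL], [Sz], [Ke] identifies the Galois groups once the field of norms has been constructed. It leaves that construction and the comparison of filtrations to be done separately.

Two observations shorten the proof.

First, over algebraically closed constants every finite extension is generated by a parameter. High in the tower, the minimal polynomial of this parameter has a discriminant of small valuation. We lift that polynomial to characteristic $p$, at one level only, and match the roots. This shows that the algebraic closure of the field of norms is dense in Fontaine's field, and that the ramification breaks agree. The isomorphism of Galois groups follows in a few lines. We need neither the compatible sequences of roots and auxiliary towers of [Ab1], nor the Witt vectors, untilting or almost mathematics of the perfectoid proofs.

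Second, the field of norms is built from parameters which must be defined over the constants of the tower itself. In [Ab1] they come from a case-by-case elimination of wild ramification, in the manner of [KZ]. We obtain them by expanding a norm in a $p$-basis.

Several ideas are borrowed. The matching of roots goes back to Krasner and Deligne [De], and the bound in Proposition 3.1 is the Herbrand function argument of [Wi]. The power series definition of the field of norms is Abrashkin's. The proof of Proposition 3.3 is related to the absence of dependent defect over deeply ramified fields [KR].

No result of [Ab1] is assumed. We quote basic facts about higher local fields and Fontaine's ring, the Herbrand formalism, and Epp's theorem. The last is used only for the existence of parameters, which the definition of the filtration already presupposes.

Sections 1 and 2 contain the background and Section 3 treats towers. The field of norms is constructed in Section 4. Galois groups and filtrations are compared in Section 5. The functor and the main theorem appear in Section 6.

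## 1. Preliminaries

### 1.1. Higher dimensional local fields

All first residue fields have characteristic $p$. An $r$-dimensional local field $E$ has a valuation $v$ of rank $r$, with lexicographically ordered values. Its first coordinate $v^1$ is the first valuation. Both extend uniquely to algebraic extensions. We write $O_E$ and $E^{(1)}$ for the valuation ring and residue field of $v^1$. We use the following facts, cf. [Zh, 1.2, 1.3].

**(P1)** For a finite extension, $[E':E]=ef$, where $e$ is the index of the value groups of $v$ and $f$ is the degree of the last residue fields. By induction on $r$, the ring $O_{E'}$ is generated over $O_E$ by Teichmüller representatives and any system of local parameters of $E'$.

**(P2)** The field $E$ carries the $P$-topology. It is compatible with finite extensions, and the ideals of $O_E$ are closed. Let $s_1,\dots,s_r$ be local parameters and $k$ the last residue field. The elements of $E$ are uniquely the sums of the convergent series $\sum[\alpha_a]s^a$, where $\sum\alpha_aS^a$ runs over $k((S_r))\cdots((S_1))$. In characteristic $0$ this gives a ring isomorphism
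$$k((S_r))\cdots((S_2))[[S_1]]/(S_1^{\,e})\simeq O_E/p,\qquad e=v^1(p)/v^1(s_1).$$

### 1.2. Standard pairs

Let $B$ be a closed $(r-1)$-dimensional subfield of $E$ with the same last residue field. The pair $(E,B)$ is *standard with parameter $t$* if local parameters of $B$, followed by $t$, are local parameters of $E$.

For $r=1$ we take for $B$ the finite coefficient field, or the maximal subfield unramified over $\mathbb Q_p$. In this case $B$ has no local parameters, only its unramified extensions are allowed, and $\bar B$ denotes their union.

**Lemma 1.1.** *Let $(E,B)$ be standard with parameter $t$.*

a) *If $B'/B$ is finite, then $(EB',B')$ is standard with parameter $t$, $[EB':E]=[B':B]$, and $O_{EB'}=O_EO_{B'}$.*

b) *If $[E':E]=d$ and $t'\in E'$ has value $v(t)/d$, then $(E',B)$ is standard with parameter $t'$.*

*Proof.* In each case the values and residues already at hand make $ef$ at least as large as the degree. So they generate the whole value group and last residue field. The equality of rings follows from (P1). ∎

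### 1.3. Existence of parameters

We use Epp's theorem [Ep], as corrected in [Ku]:

*Let $B\subset M$ be henselian discretely valued fields with residue fields $\beta\subset\mu$ of characteristic $p$. If $\bigcap_m\mu^{p^m}$ is separable algebraic over $\beta$, then there is a finite extension $B'/B$ such that $B'$ and $MB'$ have a common uniformiser.*

**Proposition 1.2.** *Let $(E,B)$ be standard with parameter $t$. Every extension $E'$ of $E\bar B$ of degree $d$ contains an element of value $v(t)/d$.*

*Proof.* For $r=1$ the extension is totally ramified. Let $r\ge2$ and let $\beta$ be the algebraic closure of $B^{(1)}$. The residue field of $E\bar B$ is $E^{(1)}\beta$, and $(E^{(1)},B^{(1)})$ is standard. By induction it suffices to show that $E'/E\bar B$ has residue degree equal to its degree.

This property is transitive and passes to subextensions. In characteristic $p$, the perfect closure of $E\bar B$ is the union of the extensions $E\bar B(t^{1/p^m})$, which have the property. Replacing $E$ by some $E(t^{1/p^m})$, we may therefore assume that $E'/E\bar B$ is separable. After enlarging $B$, write $E'=E_1\bar B$ with $E_1/E$ finite separable.

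Choose an algebraic extension $B_1/B$ with the same uniformiser as $B$ and with residue field $\beta$. By Lemma 1.1, $EB_1$ is discretely valued, and hence so is $M=E_1B_1$. The residue field $\mu$ of $M$ is finite over $E^{(1)}\beta$. By induction and Lemma 1.1, $\mu$ is a union of standard pairs with a common parameter $s$.

Let $x\in\bigcap_m\mu^{p^m}$, and subtract from its expansion the terms not involving $s$. Their sum lies in $\beta$, so the remainder is still a $p^m$-th power for every $m$. If it were nonzero, the exponent of $s$ in its leading term would be a nonzero integer divisible by every $p^m$. Hence $\bigcap_m\mu^{p^m}=\beta$.

Epp's theorem gives a finite $B_2/B_1$ such that $E_1B_2/EB_2$ has ramification index $1$. This is a separable extension of henselian discretely valued fields, so its residue degree equals its degree, which is at least $d$. Since $EB_2$ and $E\bar B$ have the same residue field, the claim follows. ∎

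## 2. Ramification theory

### 2.1. $F$-structures

Let $F$ be one of the basic fields $\mathbb Q_p\{\{t_N\}\}\cdots\{\{t_2\}\}$, with $t_1=p$, or $k((t_N))\cdots((t_1))$, with $k$ finite. Let $F(r)$ be its closed subfield with local parameters $t_1,\dots,t_r$, and let $\bar F(r)$ be the algebraic closure of $F(r)$ in $\bar F$. For $r=0$ we use the convention of n.1.2.

For a finite separable extension $K/F$ put
$$K(r)=K\cap\bar F(r),\qquad K^{[r]}=K(r)\bar F(r-1).$$
The subfields $K(r)$ form the *$F$-structure* of $K$. The fields $K$ and $\bar F(r)$ are linearly disjoint over $K(r)$.

The vector ramification index $\bar e(L/K)$ has coordinates
$$e_r=[L^{[r]}:K^{[r]}]=[L(r):K(r)]\,/\,[L(r-1):K(r-1)].$$
Normalise $v_F(t_r)=\varepsilon_r$, the $r$-th basis vector of $\mathbb Q^N$, and put $v_K=\bar e(K/F)\,v_F$, the product being coordinatewise.

An *$r$-th parameter of $K$* is an element $\theta\in K^{[r]}$ with $v_K(\theta)=\varepsilon_r$. It exists by Proposition 1.2. Lemma 1.1 gives:

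**(S)** If $B/K(r-1)$ is finite and $\theta\in K(r)B$, then $(K(r)B,B)$ is standard with parameter $\theta$.

The $F$-structure is *standard* if $K$ has local parameters whose first $r$ members are local parameters of $K(r)$, for every $r$. By (S) and Lemma 1.1, this means that each $K(r)$ contains an $r$-th parameter.

If $\theta$ is an $r$-th parameter of $L\supset K$, the values of $1,\theta,\dots,\theta^{e_r-1}$ are distinct modulo the value group of $K^{[r]}$. Therefore
$$O_{L^{[r]}}=O_{K^{[r]}}[\theta].\tag{1}$$

### 2.2. The filtration

Put $J_r=\{j\in\mathbb Q^r: j\ge0\}$ and $J(N)=\coprod_{1\le r\le N}J_r$. Let $I$ be the set of $K^{[r]}$-embeddings of $L^{[r]}$ into $\bar F$, and let $\theta$ be an $r$-th parameter of $L$. For $\sigma\in I$ and $j\in J_r$ set
$$u(\sigma)=v_K(\sigma\theta/\theta-1),\qquad \varphi_{L/K}(j)=\sum_{\sigma\in I}\min\bigl(u(\sigma),\ \bar e(L/K)^{-1}j\bigr).\tag{2}$$
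The Herbrand function $\varphi_{L/K}$ is an increasing bijection of $J_r$. The lower index of $\sigma$ is $\bar e(L/K)u(\sigma)$, so the upper numbering is
$$I^{(j)}=\Bigl\{\sigma\in I:\ \sum_{\rho\in I}\min(u(\rho),u(\sigma))\ge j\Bigr\}.\tag{3}$$
If $e_r>1$, the largest upper break is
$$j_r(L/K)=\max_{\sigma\ne1}u(\sigma)+\sum_{\sigma\neq1}u(\sigma).$$

We quote the following formalism from [Ab2]. Once parameters exist, it is obtained as in the classical case, cf. [Se, Ch. IV] and [De].

**(R1)** The definitions do not depend on $\theta$, and $\varphi_{M/K}=\varphi_{L/K}\circ\varphi_{M/L}$.

**(R2)** For $j\in J_r$ there is a closed subgroup of $\operatorname{Aut}(\bar F(r)/K^{[r]})$ whose set of restrictions to each $L^{[r]}$ is $I^{(j)}$. Its preimage in $\Gamma_K=\operatorname{Aut}(\bar F/K)$ is the ramification subgroup $\Gamma_K^{(j)}$.

**(R3)** $\Gamma_L^{(j)}=\Gamma_L\cap\Gamma_K^{(\varphi_{L/K}(j))}$.

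In particular, for $j\in J_N$ the group $\Gamma_K^{(j)}$ fixes $L$ if and only if $e_N=1$ or $j>j_N(L/K)$.

## 3. Towers

From now on $F$ has characteristic $0$, and $C$ is the $p$-adic completion of $\bar F$.

### 3.1. The classes $\mathcal B^a(N)$ and $\mathcal B^{fa}(N)$

Let $K_\bullet=(K_n)_{n\ge0}$ be an increasing sequence of finite extensions of $F$. Write $K_\infty$ for its union and $\widetilde K$ for the completion of $K_\infty$. We identify $\Gamma_{\widetilde K}$ with $\operatorname{Gal}(\bar F/K_\infty)$.

**Definition** ([Ab1]). The tower $K_\bullet$ belongs to $\mathcal B^a(N)$ if there are $n^*$ and $c^*>0$ such that, for $n\ge n^*$ and $1\le r\le N$,
$$[K_{n+1}:K_n]=p^N,\qquad \bar e(K_{n+1}/K_n)=(p,\dots,p),\qquad \operatorname{pr}_1 j_r(K_{n+1}/K_n)\ge p^nc^*.$$
It belongs to $\mathcal B^{fa}(N)$ if, moreover, the field
$$K_{\bar m}=K_{m_1}(1)\cdots K_{m_N}(N)$$
has a standard $F$-structure for some $m_1\ge\dots\ge m_N\ge n^*$.

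By linear disjointness, $K_{\bar m}(r)=K_{m_1}(1)\cdots K_{m_r}(r)$. Both conditions pass to the towers of constants $K_\bullet(r)$. The last residue field $k$ of $K_n$ is the same for all $n\geq n^*$.

Let $K_\bullet\in\mathcal B^a(N)$. Normalise $v=p^{-n}v_{K_n}$, which is independent of $n\ge n^*$. Fix a rational number $c$ with $0<c<c^*/p$ and $c\le v^1(p)$. Put
$$\mathfrak a=\{x\in O_C: v^1(x)\ge c\},\qquad \mathfrak b=\{x\in O_C:v^1(x)\ge c/2\},\qquad a_n=p^{n+1}c\,\varepsilon_1.$$
Congruences are modulo $\mathfrak a$ unless stated otherwise.

Consider the $p$ conjugates over $K_n^{[r]}$ of an $r$-th parameter of $K_{n+1}$, where $n\ge n^*$. They are equidistant. Indeed, the balls of any given radius partition them into classes of equal size, and $p$ is prime. Thus $u(\sigma)=j_r(K_{n+1}/K_n)/p$ for all $\sigma\ne1$. By (1) and (2),
$$\sigma x\equiv x\quad\text{for }x\in O_{K_{n+1}^{[r]}},\qquad\qquad \varphi_{K_{n+1}/K_n}(j)=j\quad\text{for }j\le a_n.\tag{4}$$
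Hence $\varphi_{\widetilde K/K_0}(j)=\lim_n\varphi_{K_n/K_0}(j)$ exists, and it equals $\varphi_{K_n/K_0}(j)$ as soon as $n\geq n^*$ and $j\le a_n$. For such $n$, (R3) reads
$$\Gamma_{K_n}^{(j)}=\Gamma_{K_n}\cap\Gamma_{K_0}^{(\varphi_{\widetilde K/K_0}(j))}.\tag{5}$$

### 3.2. Bounded ramification

**Proposition 3.1.** *Let $L/K_0$ be finite.*

a) *There is $j_0\in J_N$ such that $\Gamma_{K_n}^{(j_0)}$ fixes $L$ for all large $n$.*

b) *If $P_n$ is the minimal polynomial over $K_n^{[N]}$ of an $N$-th parameter of $LK_n$, then $v^1(\operatorname{disc}P_n)\to0$.*

*Proof.* a) Keeping only the term $\sigma=1$ in (2), we get for $n>n^*$
$$\operatorname{pr}_1\bigl(\varphi_{\widetilde K/K_0}(a_n)-\varphi_{\widetilde K/K_0}(a_{n-1})\bigr)\ \ge\ \frac{(p^{n+1}-p^n)\,c}{e_1(K_n/K_0)}.$$
The right side is a positive constant, so $\varphi_{\widetilde K/K_0}$ is unbounded on $J_N$. Choose $j_0$ such that $\Gamma_{K_0}^{(\varphi_{\widetilde K/K_0}(j_0))}$ fixes $L$, and apply (5).

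b) By a), the extension $LK_n/K_n$ satisfies $\sum_{\sigma\ne1}u(\sigma)\le j_0$ for large $n$. Hence $v^1(\operatorname{disc}P_n)\le[L:K_0]\,p^{-n}(\operatorname{pr}_1j_0+1)$. ∎

A *finite separable extension* of $K_\bullet$ is a tower $L_\bullet$ such that $L_n=LK_n$ for all large $n$, where $L/K_0$ is a fixed finite extension.

**Proposition 3.2.** *Such a tower belongs to $\mathcal B^a(N)$, and each $L_\bullet(r)$ is a finite separable extension of $K_\bullet(r)$.*

*Proof.* For large $n$ the fields $L_n$ and $K_{n+1}$ are linearly disjoint over $K_n$. Hence $L_n(r)$ and $K_{n+1}(r)$ are linearly disjoint over $K_n(r)$. The degrees $[L_n(r):K_n(r)]$ are therefore eventually nondecreasing, and they are bounded by $[L:K_0]$. Once they are constant, $L_{n+1}(r)=L_n(r)K_{n+1}(r)$ has degree $p^r$ over $L_n(r)$. This gives everything except the bound on the breaks, for which we may now assume $r=N$.

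For large $n$ the group $\Gamma_{K_n}^{(a_n)}$ fixes $L_n$, by Proposition 3.1, but does not fix $K_{n+1}$. By (R3) it equals $\Gamma_{L_n}^{(j)}$, where $\varphi_{L_n/K_n}(j)=a_n$. Thus $j_N(L_{n+1}/L_n)\ge j$. Finally, (2) gives $\operatorname{pr}_1j\ge p^{n+1}c/[L:K_0]$. ∎

### 3.3. Compatible parameters

From now on $K_\bullet\in\mathcal B^{fa}(N)$. Put $K_{n,r}=K_n(r)K_\infty(r-1)$.

**Proposition 3.3.** *Let $1\le r\le N$. For all large $n$, the field $K_{n,r}$ contains an $r$-th parameter of $K_n$, and every element of $O_{K_{n,r}}$ is congruent to the $p$-th power of an element of $O_{K_{n+1,r}}$.*

*Proof.* We use induction on $r$. So every element of $O_{K_\infty(r-1)}$ is congruent to a $p$-th power in that ring; for $r=1$ this holds because $k$ is perfect. For $r\ge2$, induction and (S) also show that $K_\infty(r-1)$ has value group $\mathbb Z[1/p]^{r-1}$.

Write $Z=K_{n,r}$ and $Z'=K_{n+1,r}$, where $n\ge n^*$. Then $[Z':Z]=p$, and (4) gives $N_{Z'/Z}\,x\equiv x^p$ for $x\in O_{Z'}$.

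Suppose that $Z$ contains an $r$-th parameter $t$ of $K_n$. This holds for $n=m_r$, by the definition of $\mathcal B^{fa}(N)$. By (S) and (P2), the ring $O_Z/p$ is generated over its $p$-th powers by $t$ and local parameters of constant subfields. The latter are congruent to $p$-th powers. So every $z\in O_Z$ can be written as
$$z\equiv\sum_{i=0}^{p-1}y_i^p\,t^i,\qquad y_i\in O_Z.\tag{6}$$

We claim that $Z'$ contains an $r$-th parameter of $K_{n+1}$. For $r=1$ this is clear. For $r\ge2$, the value group of $Z$ is $\mathbb Z[1/p]^{r-1}\oplus\mathbb Zv(t)$. Its only overgroup of index $p$ contains $v(t)/p$. So it suffices to show that $Z'$ has a larger value group than $Z$.

Suppose the value groups are equal. For $x\in O_{Z'}$, apply (6) to $z=N_{Z'/Z}\,x$. We obtain
$$(x-y_0)^p\equiv\sum_{i=1}^{p-1}y_i^p\,t^i.$$
The nonzero terms on the right have distinct values, none of them in $p\,v(Z^*)$. Both sides must therefore lie in $\mathfrak a$, that is, $v^1(x-y_0)\ge c/p$. Take $\pi\in K_\infty(1)\subset Z$ with $0<v^1(\pi)\le c/p$. Then $O_{Z'}=O_Z+\pi O_{Z'}$, so $Z$ is dense in $Z'$. This is impossible, because $Z'$ has $p$ distinct isometric embeddings over $Z$. The claim follows.

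Let $\theta\in Z'$ be an $r$-th parameter of $K_{n+1}$. Then $N_{Z'/Z}\theta\equiv\theta^p$ is an $r$-th parameter of $K_n$. Using it as $t$ in (6) gives $z\equiv(\sum y_i\theta^i)^p$. Induction on $n$ finishes the proof. ∎

Consequently, for all $r$ and all $n$ from some $n_0$ on, we can choose $r$-th parameters $\tau_{r,n}$ of $K_n$ such that
$$\tau_{r,n}\in K_{n,r},\qquad \tau_{r,n+1}^{\,p}\equiv\tau_{r,n}.\tag{7}$$
Indeed, once $p^{-n}<c$, a $p$-th root modulo $\mathfrak a$ of a parameter has the value required of a parameter at the next level.

## 4. The family of fields $X(K_\bullet)$

### 4.1. Fontaine's field

Let $C(r)$ be the closure of $\bar F(r)$ in $C$. Put $R(r)=\varprojlim O_{C(r)}/\mathfrak a$, the limit being taken along the $p$-th power map, and let $R_0(r)$ be its fraction field. Write $R=R(N)$, and let $\pi_n(x)=x_n$ be the $n$-th component of $x\in R$.

We recall some elementary facts, cf. [Ke, 1.2]. The field $R_0(r)$ is perfect and independent of $c$, and $R_0(0)=\bar{\mathbb F}_p$. The formula $v(x)=p^nv(x_n)$, for any $n$ with $x_n\ne0$, defines a valuation on it. It is complete for $v^1$, with valuation ring $R(r)$. The map $\pi_n:R(r)\to O_{C(r)}/\mathfrak a$ is onto, with kernel $\{v^1\ge p^nc\}$. The group $\Gamma_F$ acts on $R_0(N)$, preserving $v$ and each $R_0(r)$.

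The next lemma is well known, and we recall the usual proof.

**Lemma 4.1.** *Each $R_0(r)$ is algebraically closed.*

*Proof.* We may assume $r=N$. Let $f\in R[T]$ be monic of degree $d\geq 1$. Let $Y_n$ be the set of all $z^{p^d}$, where $z\in O_C/\mathfrak a$ is a root of $\pi_{n+d}(f)$. Every such $z$ agrees, modulo $\{v^1\ge c/d\}$, with one of the $d$ roots of a fixed monic lift of $\pi_{n+d}(f)$. So $Y_n$ is finite and nonempty. Any element of $\varprojlim Y_n$ is a root of $f$. ∎

### 4.2. The construction

A system (7) defines elements $\tau_r=(\tau_{r,n})_n\in R(r)$ with $v(\tau_r)=\varepsilon_r$. The superscript "perf" denotes perfect closure.

**Proposition 4.2.** *There is a valuation-preserving embedding of $k((T_N))\cdots((T_1))$ into $R_0(N)$ with $T_r\mapsto\tau_r$. Its image $\mathcal K$ is fixed by $\Gamma_{\widetilde K}$, and $\mathcal K(r)=\mathcal K\cap R_0(r)$. For $n\ge n_0$,*
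$$\pi_n\bigl(O_{\mathcal K^{\rm perf}}\bigr)=O_{K_\infty}/\mathfrak a,\qquad \pi_n\bigl(O_{\mathcal K(r)\mathcal K(r-1)^{\rm perf}}\bigr)=O_{K_{n,r}}/\mathfrak a.\tag{8}$$

*Proof.* Call $\bar m=(m_1\ge\dots\ge m_N\ge n_0)$ *admissible* if $\tau_{r,m_r}\in K_{\bar m}(r)$ for all $r$. For any $m_N$, this is achieved by taking $m_{N-1},\dots,m_1$ successively large enough. By (S), the $\tau_{r,m_r}$ are then local parameters of $K_{\bar m}$.

Put $\mathbf K=k((T_N))\cdots((T_1))$ and $\mathbf K_{\bar m}=\mathbf K(T_1^{1/p^{m_1}},\dots,T_N^{1/p^{m_N}})$. By (P2), the substitution $T_r^{1/p^{m_r}}\mapsto\tau_{r,m_r}$ defines a surjective ring homomorphism
$$O_{\mathbf K_{\bar m}}\longrightarrow O_{K_{\bar m}}/\mathfrak a.$$
It preserves $v$ on the elements with $v^1<c$.

These maps are compatible as $\bar m$ grows. Indeed, they agree on monomials by (7), and hence on convergent series by (P2). Together they give a surjection $\lambda:O_{\mathbf K^{\rm perf}}\to O_{K_\infty}/\mathfrak a$. The required embedding is induced by
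$$x\mapsto\bigl(\lambda(x^{1/p^n})\bigr)_n.$$

The first formula in (8) is now clear, and it shows that $\Gamma_{\widetilde K}$ fixes $\mathcal K$. For $r=N$, the second follows by taking the union over admissible $\bar m$ with $m_N=n$. For $r<N$, apply this to $K_\bullet(r)$, whose field is $\mathcal K(r)\subset R_0(r)$.

Finally, let $x\in\mathcal K\cap R_0(r)$, and subtract the terms of $x$ involving only $\tau_1,\dots,\tau_r$. A nonzero remainder would have its value outside $\mathbb Q^r\times0$, which is impossible in $R_0(r)$. ∎

The family $X(K_\bullet)$ consists of the fields $\mathcal K$ obtained from the systems (7).

For a local field $\mathcal L\subset R_0(N)$ with its induced $F$-structure, let $\mathcal L_r^\natural$ be the $v^1$-adic closure of $\mathcal L(r)\mathcal L(r-1)^{\rm perf}$. Following [Ab1], write $\mathcal L\sim\mathcal L'$ if $\mathcal L_r^\natural=\mathcal L_r'^{\,\natural}$ for all $r$, and let $\operatorname{cl}(\mathcal L)$ denote the equivalence class. By (8),
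$$O_{\mathcal K_r^\natural}=\{x\in R:\ x_n\in O_{K_{n,r}}/\mathfrak a\text{ for all large }n\}.\tag{9}$$
This holds for every sufficiently small $c$. Hence all members of $X(K_\bullet)$ have the same class.

## 5. Galois groups and ramification

Fix $\mathcal K\in X(K_\bullet)$. We regard it as a basic field in the sense of n.2.1, so that $v_{\mathcal K}=v$, and we take its algebraic closure $\bar{\mathcal K}$ inside $R_0(N)$. The action of $\Gamma_{\widetilde K}$ on $R_0(N)$ gives a homomorphism
$$\psi:\Gamma_{\widetilde K}\longrightarrow\Gamma_{\mathcal K}=\operatorname{Aut}(\bar{\mathcal K}/\mathcal K).$$
It is continuous. Indeed, for $x\in O_{\bar{\mathcal K}}$ each component $x_n$ has an open stabiliser, and for large $n$ it distinguishes $x$ from its other conjugates.

### 5.1. Matching the roots

**Lemma 5.1.** *Let $f\in R[T]$ and $P\in O_C[T]$ be monic, with $P\equiv\pi_n(f)$ and $\operatorname{disc}P\not\equiv0$. Then the relation $\theta\equiv\eta_n \pmod{\mathfrak b}$ is a bijection between the roots $\theta$ of $P$ and the roots $\eta$ of $f$. Corresponding roots satisfy*
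$$v(\eta-\eta')=p^nv(\theta-\theta').$$
*The bijection commutes with every element of $\Gamma_F$ that fixes the coefficients of $P$ and $f$.*

*Proof.* Let $y_1,\dots,y_d\in O_C$ lift the $n$-th components of the roots of $f$. Then $P\equiv\prod(T-y_l)$, so these two polynomials have discriminants of the same valuation $\delta<c$. Hence neither has two roots congruent modulo $\mathfrak b$, and $\sum_{l\ne m}v^1(y_m-y_l)\le\delta/2$ for each $m$.

Given a root $\theta$ of $P$, choose $y_m$ nearest to it. Then
$$c\le\sum_lv^1(\theta-y_l)\le v^1(\theta-y_m)+\sum_{l\ne m}v^1(y_m-y_l),$$
so $\theta\equiv y_m \pmod{\mathfrak b}$. All the assertions follow. ∎

### 5.2. The Galois groups

**Proposition 5.2.** *The field $\bar{\mathcal K}$ is dense in $R_0(N)$, and $\psi$ is an isomorphism.*

*Proof.* We use induction on $N$. In dimension $0$ both statements are trivial, as $R_0(0)=\bar k$. So we may assume them for $K_\bullet(N-1)$. This has two consequences.

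First, the group $\Delta=\operatorname{Gal}(\bar F/K_\infty\bar F(N-1))$ is the preimage under $\psi$ of $\operatorname{Aut}(\bar{\mathcal K}/\mathcal K^{[N]})$.

Second, $\pi_n(O_{\bar{\mathcal K}(N-1)})=O_{\bar F(N-1)}/\mathfrak a$. By (S) and Lemma 1.1, $O_{K_n^{[N]}}=O_{K_{n,N}}O_{\bar F(N-1)}$ for $n\geq n_0$. So (8) gives
$$O_{K_n^{[N]}}/\mathfrak a\ \subset\ \pi_n\bigl(O_{\mathcal K^{[N]}}\bigr).\tag{10}$$

Let $L/K_0$ be a finite Galois extension and let $n$ be large. Take an $N$-th parameter $\theta$ of $LK_n$, with minimal polynomial $P$ over $K_n^{[N]}$. By Proposition 3.1, $\operatorname{disc}P\not\equiv0$. By (10), there is a monic $f\in O_{\mathcal K^{[N]}}[T]$ with $\pi_n(f)\equiv P$. Lemma 5.1 gives a root $\eta\in O_{\bar{\mathcal K}}$ of $f$ such that
$$\eta_n\equiv\theta \pmod{\mathfrak b},\qquad\text{and}\qquad g\eta=\eta\iff g|_L=\mathrm{id}\quad\text{for }g\in\Delta.\tag{11}$$

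*Injectivity.* The kernel of $\psi$ lies in $\Delta$ and fixes every such $\eta$. It therefore fixes every $L$.

*Density.* By (1), $O_L\subset O_{K_n^{[N]}}[\theta]$. By (10) and (11), every element of $O_L$ is therefore congruent modulo $\mathfrak b$ to an element of $\pi_n(O_{\bar{\mathcal K}})$. Since $\bar{\mathcal K}$ is perfect, this last ring does not depend on $n$. As $L$ is arbitrary, for any $z\in R$ and any $m$ there is $y\in O_{\bar{\mathcal K}}$ with $z_m\equiv y_m\pmod{\mathfrak b}$. This means $v^1(z-y)\ge p^mc/2$.

*Surjectivity.* The image of $\psi$ is closed. So it suffices to show that an element $x\in O_{\mathcal K_{\rm sep}}$ fixed by $\Gamma_{\widetilde K}$ lies in $\mathcal K$.

Let $h$ be its minimal polynomial. By (8), $\pi_n(h)$ has a monic lift $Q\in O_{K_\infty}[T]$, and $\operatorname{disc}Q\not\equiv0$ for large $n$. By Lemma 5.1, the root of $Q$ corresponding to $x$ is fixed by $\Gamma_{\widetilde K}$, so it lies in $O_{K_\infty}$. By (8) again, there is $y\in\mathcal K^{\rm perf}$ with $v^1(x-y)\ge p^nc/2$. Every conjugate $x'$ of $x$ over $\mathcal K$ is equally close to $y$. Hence $v^1(x-x')\geq p^nc/2$ for all large $n$, and $x'=x$. ∎

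### 5.3. The filtrations

**Proposition 5.3.** *For every $j\in J(N)$,*
$$\psi\Bigl(\Gamma_{\widetilde K}\cap\Gamma_{K_0}^{(\varphi_{\widetilde K/K_0}(j))}\Bigr)=\Gamma_{\mathcal K}^{(j)}.$$

*Proof.* For $j\in J_r$, both groups are preimages of the corresponding groups for $K_\bullet(r)$ and $\mathcal K(r)$, and $\psi$ commutes with restriction to constants. So we may assume $j\in J_N$.

Keep $L,\theta,\eta$ as in (11), and let $\mathcal L\subset\mathcal K_{\rm sep}$ be the fixed field of $\Gamma_{\widetilde K}\cap\Gamma_L$. Let $G$ be the image of $\Delta$ in $\operatorname{Gal}(L/K_0)$, and put $d=|G|$. For large $n$,
$$\operatorname{Gal}\bigl((LK_n)^{[N]}/K_n^{[N]}\bigr)=G=\operatorname{Gal}\bigl(\mathcal L^{[N]}/\mathcal K^{[N]}\bigr),$$
where the second equality comes from Proposition 5.2.

The element $\eta$ is separable over $\mathcal K^{[N]}$, so (11) shows that it generates $\mathcal L^{[N]}$. Also $v^1(\theta)<c/2$ for large $n$, whence
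$$v_{\mathcal K}(\eta)=p^nv(\theta)=v_{K_n}(\theta)=\varepsilon_N/d.$$
Thus $\eta$ is an $N$-th parameter of $\mathcal L$. By Lemma 5.1,
$$v_{\mathcal K}(\sigma\eta/\eta-1)=v_{K_n}(\sigma\theta/\theta-1)\qquad\text{for all }\sigma\in G.$$
So the two extensions have the same function $u$, and by (3) the same upper numbering. Hence $\Gamma_{K_n}^{(j)}$ and $\psi^{-1}(\Gamma_{\mathcal K}^{(j)})$ have the same image in $\operatorname{Gal}(L/K_0)$ for all large $n$.

By (5), the compact groups $\Gamma_{K_n}^{(j)}$ eventually decrease, with intersection
$$H=\Gamma_{\widetilde K}\cap\Gamma_{K_0}^{(\varphi_{\widetilde K/K_0}(j))}.$$
By compactness, $H$ has that same image. The closed subgroups $H$ and $\psi^{-1}(\Gamma_{\mathcal K}^{(j)})$ thus agree in every finite quotient of $\Gamma_{K_0}$, and so they are equal. ∎

## 6. The functor $\mathcal X_{K_\bullet}$

### 6.1. The two categories

The objects of $\mathcal B^a_{K_\bullet}(N)$ are the finite separable extensions $L_\bullet$ of $K_\bullet$. They all lie in $\mathcal B^a(N)$, by Proposition 3.2. A morphism $L_\bullet\to L'_\bullet$ is a continuous automorphism $g$ of $C$ over $K_\infty$ such that $gL_n\subset L'_n$ for all large $n$.

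The objects of $\widetilde{\mathrm{LF}}_R(N)_{K_\bullet}$ are the classes $\operatorname{cl}(\mathcal L)$ of finite separable extensions $\mathcal L/\mathcal K$ in $R_0(N)$. A morphism $\operatorname{cl}(\mathcal L)\to\operatorname{cl}(\mathcal L')$ is a continuous automorphism $g$ of $R_0(N)$ over $\mathcal K$ such that $g\mathcal L(r)\subset\mathcal L_r'^{\,\natural}$ for all $r$.

On both sides the automorphisms in question are elements of $\Gamma_{\widetilde K}$; for $R_0(N)$ this is Proposition 5.2. They preserve the $F$-structures. They are also $P$-continuous, since they are $F$-linear and the $P$-topologies of $C$ and $R_0(N)$ are induced from those of the finite extensions of $F$. So these are the categories of [Ab1].

The $F$-structure of $\mathcal L$ defined in n.2.1 is the one induced from $R_0(N)$. Indeed, by Proposition 5.2 all conjugates of an element of $\mathcal L\cap R_0(r)$ lie in $R_0(r)$, so its minimal polynomial has coefficients in $\mathcal K(r)$.

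### 6.2. Definition of the functor

Given $L_\bullet$, let $\mathcal L$ be the fixed field of $\Gamma_{\widetilde L}$ in $\mathcal K_{\rm sep}$, and set
$$\mathcal X_{K_\bullet}(L_\bullet)=\operatorname{cl}(\mathcal L).$$
A morphism is sent to the automorphism it induces on $R_0(N)$.

The field $\mathcal L_r^\natural=\mathcal L(r)\mathcal K_r^\natural$ is the fixed field of $\Gamma_{\widetilde L}$ in the separable closure of $\mathcal K_r^\natural$. By (9), the class of $\mathcal L$ is therefore independent of the choice of $\mathcal K$.

**Proposition 6.1.** *If $L_\bullet\in\mathcal B^{fa}(N)$ and $\mathcal L'\in X(L_\bullet)$, then $\mathcal L\sim\mathcal L'$.*

*Proof.* By passing to the towers of constants, it suffices to prove $\mathcal L\,\mathcal K_N^\natural=Y$, where $Y=\mathcal L_N'^{\,\natural}$. By (9), $\mathcal K_N^\natural\subset Y$. By Proposition 5.2 for $L_\bullet$, the absolute Galois group of $Y$ is $\Gamma_{\widetilde L}$. This group fixes $\mathcal L$, which is separable over $\mathcal K$, so $\mathcal L\subset Y$.

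Let $g_1=1,\dots,g_d$ represent $\Gamma_{\widetilde K}/\Gamma_{\widetilde L}$. For large $n$ they give all the embeddings of $L_{n,N}$ over $K_{n,N}$. By (9), the map $\operatorname{Tr}=\sum g_i$ therefore sends $Y$ into $\mathcal K_N^\natural$. Take bases $(b_l)$ and $(b_l^*)$ of $\mathcal L/\mathcal K$ which are dual for the trace form. Then $\sum_lb_l\,g_i(b_l^*)=\delta_{i1}$, so every $y\in Y$ satisfies
$$y=\sum_lb_l\operatorname{Tr}(b_l^*y)\in\mathcal L\,\mathcal K_N^\natural.\qquad∎$$

In [Ab1] the value at $L_\bullet$ is defined by choosing a Galois extension $E_\bullet\in\mathcal B^{fa}(N)$ of $K_\bullet$ containing $L_\bullet$, and taking invariants in its field of norms. Proposition 6.1, applied to $E_\bullet$, shows that this gives the functor defined above.

### 6.3. The main theorem

**Theorem.** *Let $K_\bullet\in\mathcal B^{fa}(N)$ and $\mathcal K\in X(K_\bullet)$.*

a) *The functor $\mathcal X_{K_\bullet}:\mathcal B^a_{K_\bullet}(N)\to\widetilde{\mathrm{LF}}_R(N)_{K_\bullet}$ is an equivalence of categories.*

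b) *It induces an isomorphism $\psi:\Gamma_{\widetilde K}\to\Gamma_{\mathcal K}=\operatorname{Gal}(\mathcal K_{\rm sep}/\mathcal K)$, where $\mathcal K_{\rm sep}\subset R_0(N)$.*

c) *For every $j\in J(N)$, $\psi$ maps $\Gamma_{\widetilde K}\cap\Gamma_{K_0}^{(\varphi_{\widetilde K/K_0}(j))}$ onto $\Gamma_{\mathcal K}^{(j)}$.*

*Proof.* Parts b) and c) are Propositions 5.2 and 5.3.

By b), every finite separable extension of $\mathcal K$ is the fixed field of $\Gamma_{\widetilde K}\cap\Gamma_L$ for some finite $L/K_0$. So the functor is essentially surjective.

Let $L_\bullet,L'_\bullet$ correspond to $\mathcal L,\mathcal L'$, and let $g\in\Gamma_{\widetilde K}$. Then $g$ is a morphism $L_\bullet\to L'_\bullet$ exactly when $gL_\infty\subset L'_\infty$. By b), this is equivalent to $g\mathcal L\subset\mathcal L'$. That inclusion implies $g\mathcal L(r)\subset\mathcal L_r'^{\,\natural}$ for all $r$. Conversely, the condition for $r=N$ shows that $\Gamma_{\widetilde L'}$ fixes $g\mathcal L$, so $g\mathcal L\subset\mathcal L'$. The two sets of morphisms are thus the same subset of $\Gamma_{\widetilde K}$, and the functor is fully faithful. ∎
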